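\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\So}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\As}{(-\mathscr A)^s}
\newcommand{\sI}{\mathscr I}
\newcommand{\sN}{\mathscr N}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hardy-Littlewood-Sobolev inequalities with arbitrary drift]{The exact range of the Hardy-Littlewood-Sobolev and Sobolev inequalities for hypoelliptic semigroups with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Tralli proved inequalities of Hardy-Littlewood-Sobolev type for the hypoelliptic operators $\sA=\tr(Q\nabla^2)+\langle BX,\nabla\rangle$, assuming $\tr B\ge0$ and a lower bound on a volume function. We remove both assumptions and determine all $\alpha>0$ and $1\le p,q\le\infty$ for which $(-\sA)^{-\alpha/2}$ maps $L^p$ to $L^q$. When $\tr B<0$ a new critical line appears, on which the potentials can be bounded although the semigroup does not decay. We also determine all $0<s\le1$ and $p<q$ for which $\|f\|_q\le C\|\As f\|_p$ on the Schwartz class. For stable drifts of negative trace this inequality can hold even though the potentials diverge.
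\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Hardy, Littlewood and Sobolev gives a complete description of the action of $(-\Delta)^{-\alpha/2}$ on Lebesgue spaces: it maps $L^p(\RN)$ to $L^q(\RN)$ exactly when $1<p<q<\infty$ and $1/p-1/q=\alpha/N$. The purpose of this paper is to give an equally complete description for the operators
\begin{equation}\label{A}
\sA u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle,\qquad X\in\RN,\quad N\ge2,
\end{equation}
where $Q=Q^\star\ge0$ and $B$ are real constant matrices. Our only assumption is H\"ormander's hypoellipticity condition \cite{Ho},
\begin{equation}\label{hyp}
Q_t=\int_0^te^{\tau B}Qe^{\tau B^\star}d\tau>0\qquad\text{for every }t>0.
\end{equation}
Let $P_t$ be the semigroup generated by $\sA$, and let $V(t)=\omega_N(\det Q_t)^{1/2}$ be its volume function. By a result of Lanconelli and Polidoro \cite{LP}, $V(t)\simeq t^{D_0/2}$ for $t\le1$, where $D_0\ge N$ is called the dimension at zero. We study the Riesz potentials
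\begin{equation}\label{I}
\sI_\alpha f=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}P_tf\,dt,\qquad\alpha>0,
\end{equation}
and, for $0<s\le 1$, the Sobolev inequality
\begin{equation}\label{S}
\|f\|_q\le C\|\As f\|_p\qquad\text{for every }f\in\So.
\end{equation}
All norms refer to Lebesgue measure, and the right-hand side of \eqref{S} is allowed to be infinite.

These questions were first taken up by Garofalo and Tralli \cite{GT}, who adapted the semigroup method of Stein and Varopoulos \cite{V}. They assume that $\tr B\ge0$ and that $V(t)\ge\gamma t^{D/2}$ for all $t>0$. They prove that $\sI_\alpha:L^p\to L^q$ when $1<p<D/\alpha$ and $1/p-1/q=\alpha/D$, with a weak-type estimate at $p=1$, and they deduce \eqref{S}. The condition on the trace makes $P_t$ a contraction on $L^1$, which their maximal theorem requires. The case $\tr B<0$, which contains the Ornstein-Uhlenbeck and Smoluchowski-Kramers operators, is left open in \cite{GT}.

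Our answer is expressed through $D_0$ and three invariants of $B$. If $\lambda_j$ and $n_j$ are the eigenvalue and the size of the $j$-th complex Jordan block of $B$, we set
\[
\beta_+=\sum_{\Re\lambda_j>0}n_j\Re\lambda_j,\qquad
\beta_-=\sum_{\Re\lambda_j<0}n_j|\Re\lambda_j|,\qquad
D_*=\sum_{\Re\lambda_j=0}n_j^2 .
\]
Thus $\tr B=\beta_+-\beta_-$. Given $1\le p,q\le\infty$, we write
\[
\theta=\frac1p-\frac1q,\qquad\kappa=\frac{\beta_+}p-\frac{\beta_-}q,
\]
and we introduce a local and a global condition.
\begin{itemize}
\item[(L)] $0\le D_0\theta\le\alpha$, and $D_0\theta<\alpha$ if $p=1$ or $q=\infty$.
\item[(G)] Either $\kappa>0$, or else $\kappa=0$, $\theta>0$ and one of the following holds:
\begin{itemize}
\item[(G1)] $\beta_+=0$ and $\alpha\le D_*\theta$, with strict inequality if $p=1$ or $q=\infty$;
\item[(G2)] $\beta_+>0$, $p>1$ and $\alpha\le D_*\theta+2$;
\item[(G3)] $\beta_+>0$, $p=1$ and $\alpha<(D_*+2)\theta$.
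\end{itemize}
\end{itemize}
Our first main result, Theorem \ref{T:main}, states that
\[
\sI_\alpha:L^p\to L^q\quad\Longleftrightarrow\quad\text{(L) and (G) hold.}
\]
For $\tr B\ge0$ and $1<p<q<\infty$ it shows that the range found in \cite{GT} cannot be enlarged. For $\tr B<0$ it reveals the critical line $q=p\beta_-/\beta_+$. As an illustration, consider the Kramers operator with friction in a repulsive potential,
\[
\sA=\partial_{vv}+(2x-v)\partial_v+v\partial_x\qquad\text{in }\R^2.
\]
Here $\beta_+=1$, $\beta_-=2$, $D_*=0$ and $D_0=4$. For $1<p<\infty$ one has $\|P_t\|_{p\to2p}\simeq1$ for all $t\ge1$. Nevertheless $\sI_\alpha:L^p\to L^{2p}$ precisely when $2/p\le\alpha\le2$. In particular $\int_0^\infty P_t\,dt$ is bounded.

We now describe the plan of the paper. Section \ref{S:pre} contains background material, and in Section \ref{S:vol} we compute the size of $Q_t$ for large times. Section \ref{S:key} contains the estimate that replaces the maximal theorem of \cite{GT}. For $p<q$ it reduces the boundedness of any positive average of the operators $P_t$ to a one-dimensional inequality, with no loss in either direction. In Section \ref{S:hls} we solve that inequality in the whole scale of Lorentz spaces (Theorem \ref{T:lor}) and obtain Theorem \ref{T:main}.

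Sections \ref{S:sob} and \ref{S:stable} settle \eqref{S} for $p<q$. The answer depends on whether
\begin{equation}\label{stable}
\tr B<0\qquad\text{and}\qquad\sup_{t>0}\|e^{tB}\|<\infty .
\end{equation}
If \eqref{stable} fails, then \eqref{S} is equivalent to (L) and (G) with $\alpha=2s$ (Theorem \ref{T:sob}). If \eqref{stable} holds, then \eqref{S} is equivalent to (L) alone, except in one case in which it is vacuous (Theorem \ref{T:stable}). In particular, $\|f\|_q\le C\|\sA f\|_p$ holds for $1<p<q<\infty$ and $\theta\le2/D_0$ for each of the three operators of negative trace listed in \cite[Figure 1]{GT}. For these operators no $\sI_\alpha$ is bounded between any two Lebesgue spaces. We do not address best constants, nor \eqref{S} with $q\le p$.

We end with a comparison with the literature. The Besov and isoperimetric counterparts of \cite{GT}, obtained in \cite{GTi,GTg}, also assume $\tr B\ge0$. Embeddings for kinetic evolution operators with a homogeneous structure are proved in \cite{PP,AN}. The works \cite{CMP,QR} concern an invariant probability measure, which is a different problem. The growth of $Q_t$ and $V(t)$ was studied in \cite{GT,BGT,BG}. For purely imaginary spectrum Proposition \ref{P:gram} is due to Kogoj, Lanconelli and Tralli \cite{KLT}, see also \cite{BC}; we include a short proof of the general case. The upper bound in Proposition \ref{P:key} is a form of O'Neil's convolution inequality \cite{ON}. The summation of infinitely many pieces of equal norm in (G2) is akin to the endpoint argument of Keel and Tao \cite{KT}. The $L^p$ spectrum of \eqref{A} was found in \cite{Me,FMPS} by comparing $\sA$ with its drift, and a comparison of this kind underlies Section \ref{S:stable}.

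\subsection{Notation}
We write $\So$ for the Schwartz class, $\omega_N$ for the volume of the unit ball, and $p'$ for the exponent conjugate to $p$. The Fourier transform is $\hat f(\xi)=\int e^{-i\langle X,\xi\rangle}f(X)dX$, and $m(D)$ is the multiplier with symbol $m$. The letters $c,C,M$ denote positive constants which may depend on $Q$, $B$ and the exponents. The relation $a\simeq b$ means $ca\le b\le Ca$; for matrices it refers to Hermitian forms. The decreasing rearrangement of $f$ is $f^*$, and $f^{**}(u)=u^{-1}\int_0^uf^*$.

\section{Preliminaries}\label{S:pre}

The semigroup is given by $P_tf(X)=\int p(X,Y,t)f(Y)dY$, where
\begin{equation}\label{ker}
p(X,Y,t)=\frac{c_N}{V(t)}\exp\Big(-\frac14\big\langle Q_t^{-1}(Y-e^{tB}X),Y-e^{tB}X\big\rangle\Big)
\end{equation}
and $c_N=(4\pi)^{-N/2}\omega_N\le1$; see \cite{Ho} and \cite[Section 2]{GT}. This kernel has integral $1$ in $Y$ and integral $e^{-t\tr B}$ in $X$. Hence
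\begin{equation}\label{basic}
\|P_t\|_{p\to p}\le e^{-t\tr B/p},\qquad\|P_t\|_{p\to\infty}\le V(t)^{-1/p}.
\end{equation}
We also need the covariance and the volume function of the pair $(Q,-B)$:
\[
\tilde Q_t=e^{-tB}Q_te^{-tB^\star}=\int_0^te^{-\tau B}Qe^{-\tau B^\star}d\tau,\qquad
W(t)=\omega_N(\det\tilde Q_t)^{1/2}=e^{-t\tr B}V(t).
\]
Both $Q_t$ and $\tilde Q_t$ are strictly increasing in $t$. The result of \cite{LP} quoted above, see also \cite[Section 2.4]{GT}, gives
\begin{equation}\label{small}
V(t)\simeq W(t)\simeq t^{D_0/2},\qquad0<t\le1.
\end{equation}

Let $U_tf(X)=f(e^{tB}X)$, so that $\|U_tf\|_p=e^{-t\tr B/p}\|f\|_p$. For a symmetric matrix $A\ge0$ let $H_A$ be the multiplier with symbol $e^{-\langle A\xi,\xi\rangle}$. It is a contraction on every $L^p$, and $\|H_A\|_{p\to q}\le C(\det A)^{-\theta/2}$ if $A>0$ and $p\le q$. One has
\begin{equation}\label{fact}
H_AU_t=U_tH_{e^{tB}Ae^{tB^\star}},\qquad P_t=U_tH_{Q_t}=H_{\tilde Q_t}U_t.
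\end{equation}
For $f\in\So$ the map $t\mapsto P_tf$ is $C^1$ from $[0,\infty)$ to $\So$, with derivative $P_t\sA f$. As in \cite{GT}, for $0<s<1$ we use Balakrishnan's definition
\begin{equation}\label{As}
\As f=\frac s{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}(f-P_\tau f)\,d\tau,
\end{equation}
and we put $(-\sA)^1=-\sA$. Since $\|f-P_\tau f\|_\infty\le\min\{\tau\|\sA f\|_\infty,2\|f\|_\infty\}$, the operator $\As$ is continuous from $\So$ to $L^\infty$ for every $B$.

We denote by $\sI_\alpha^T$ the operator \eqref{I} with the integral restricted to $(0,T)$, and by $\mathscr J_\alpha$ the one with the integral restricted to $(1,\infty)$. These operators act on measurable $f\ge0$ with values in $[0,\infty]$. Boundedness always means the norm inequality for such $f$; it implies absolute convergence a.e.\ for every $f$ in the source space. When the source is $L^p$ with $p<\infty$, Fatou's lemma shows that it is enough to test nonnegative $f\in\So$.

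\section{Large time behaviour of the volume function}\label{S:vol}

Write $B=Z(\bigoplus_jJ_j)Z^{-1}$, where the $J_j$ are the complex Jordan blocks, with ones above the diagonal.

\begin{proposition}\label{P:gram}
For $t\ge1$ one has $Q_t\simeq Z\big(\bigoplus_jM_j(t)\big)Z^*$, where
\[
M_j(t)=\begin{cases}I,&\Re\lambda_j<0,\\
\operatorname{diag}(t^{2n_j-1},\dots,t^3,t),&\Re\lambda_j=0,\\
e^{tJ_j}e^{tJ_j^*},&\Re\lambda_j>0.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $G_t$ be defined as $Q_t$, with $ZZ^*$ in place of $Q$. For integers $k\ge1$ we have $Q_k=\sum_{i=0}^{k-1}e^{iB}Q_1e^{iB^\star}$, and likewise for $G_k$. By \eqref{hyp}, $Q_1\simeq G_1$, and so $Q_k\simeq G_k$ uniformly in $k$. From $e^BG_1e^{B^\star}\le CG_1$ we also get $G_{k+1}\le CG_k$. By monotonicity, $Q_t\simeq G_t$ for all $t\ge1$.

It remains to estimate $\int_0^te^{\tau J}e^{\tau J^*}d\tau$ for one block $J=\lambda I+J_0$ of size $n$. If $\Re\lambda<0$ the integral increases to a finite limit, so it is $\simeq I$. If $\Re\lambda>0$ we factor out $e^{tJ}$ and $e^{tJ^*}$ and apply the previous case to $-J$. If $\Re\lambda=0$, let $\delta_t=\operatorname{diag}(t^{n-1},\dots,t,1)$. Then $e^{t\tau J_0}=\delta_te^{\tau J_0}\delta_t^{-1}$, and the integral equals
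\[
t\,\delta_t\Big(\int_0^1e^{\tau J_0}\delta_t^{-2}e^{\tau J_0^*}d\tau\Big)\delta_t .
\]
We have $e_ne_n^*\le\delta_t^{-2}\le I$, and the entries of $e^{\tau J_0}e_n$ are linearly independent monomials in $\tau$. The matrix in parentheses is therefore $\simeq I$.
\end{proof}

\begin{corollary}\label{C:vol}
For $t\ge1$ the following hold.
\begin{itemize}
\item[(i)] $V(t)\simeq t^{D_*/2}e^{\beta_+t}$ and $W(t)\simeq t^{D_*/2}e^{\beta_-t}$.
\item[(ii)] If $\beta_-=0$ then $Q_t\ge ctI$. If $\beta_+=0$ then $\tilde Q_t\ge ctI$.
\item[(iii)] If $\sup_{t>0}\|e^{tB}\|=\infty$, there is $w\in\RN\setminus\{0\}$ such that $\langle Q_t\xi,\xi\rangle\ge ct^3\langle\xi,w\rangle^2$ for all $\xi\in\RN$.
\end{itemize}
\end{corollary}

\begin{proof}
Taking determinants gives (i). For (ii) apply the proposition to $B$ and to $-B$. In (iii) some block has $\Re\lambda_j>0$, or has $\Re\lambda_j=0$ and $n_j\ge2$. In both cases $M_j(t)\ge ct^3e_1e_1^*$. We take for $w$ the real or the imaginary part of the corresponding column of $Z$, choosing one that is not zero.
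\end{proof}

\begin{remark}\rm
The dimension at infinity of \cite{GT} is thus $D_\infty=\infty$ if $\beta_+>0$, and $D_\infty=D_*$ if $\beta_+=0$. For the operator $\Delta_v-\langle v,\nabla_v\rangle+\langle v,\nabla_x\rangle$ in $\R^{2n}$ this gives $D_\infty=n$. The value $2n$ in the table of the arXiv version of \cite{GT} comes from a missing square root in the expression for $V(t)$.
\end{remark}

\section{The key rearrangement estimate}\label{S:key}

Let $\mu$ be a positive Borel measure on $(0,\infty)$ and let $\mathscr T_\mu=\int P_t\,d\mu(t)$. For nonincreasing $\phi,\psi\ge0$ on $(0,\infty)$ define
\[
\Lambda_\mu(\phi,\psi)=\int_0^\infty W(t)\,\phi^{**}(V(t))\,\psi^{**}(W(t))\,d\mu(t).
\]

\begin{proposition}\label{P:key}
{\rm(a)} For all measurable $f,g\ge0$,
\[
\langle\mathscr T_\mu f,g\rangle\le\int_1^\infty\Lambda_\mu\big(f^*(u\,\cdot),g^*(u\,\cdot)\big)\,du.
\]
{\rm(b)} Given $\phi,\psi$, there exist $f,g\ge0$ with $f^*=\phi$ and $g^*=\psi$ a.e., such that
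\[
\langle\mathscr T_\mu f,g\rangle\ge e^{-1}c_N\Lambda_\mu(\phi,\psi).
\]
\end{proposition}

\begin{proof}
(a) By the layer cake formula it suffices to treat $\mu=\delta_t$, $f=\mathbf 1_E$ and $g=\mathbf 1_F$, with $E,F$ of finite measure. Put $a=|E|/V(t)$ and $b=|F|/W(t)$. The two integrals of the kernel and its supremum give
\[
\langle P_t\mathbf 1_E,\mathbf 1_F\rangle\le\min\Big\{e^{-t\tr B}|E|,\ |F|,\ \frac{|E||F|}{V(t)}\Big\}=W(t)\min\{a,b,ab\}.
\]
On the other hand, the right-hand side in (a) equals
\[
W(t)\int_1^\infty\min\Big\{1,\frac au\Big\}\min\Big\{1,\frac bu\Big\}du\ge W(t)\int_{\max\{1,a,b\}}^\infty\frac{ab}{u^2}\,du=W(t)\min\{a,b,ab\}.
\]

(b) Consider the ellipsoids
\[
\mathscr E_t=\{\langle Q_t^{-1}Y,Y\rangle<1\},\qquad
\tilde{\mathscr E}_t=\{\langle\tilde Q_t^{-1}X,X\rangle<1\}=e^{-tB}\mathscr E_t .
\]
Their volumes are $V(t)$ and $W(t)$, and \emph{both} families increase with $t$. Let $\{E_u\}_{u>0}$ be an increasing family of sets with $|E_u|=u$ and $E_{V(t)}=\mathscr E_t$. If $V$ is bounded, we complete the family with dilates of $\bigcup_t\mathscr E_t$. Set $f(Y)=\phi(\inf\{u\mid Y\in E_u\})$ on $\bigcup_uE_u$, and $f=0$ elsewhere. Then $f^*=\phi$ a.e., and $\int_{\mathscr E_t}f=V(t)\phi^{**}(V(t))$ for every $t$. Construct $g$ in the same way from $\psi$ and $\tilde{\mathscr E}_t$.

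By \eqref{ker} we have $p(X,Y,t)\ge e^{-1}c_N/V(t)$ on $\tilde{\mathscr E}_t\times\mathscr E_t$. Hence
\[
\langle P_tf,g\rangle\ge e^{-1}c_NW(t)\,\phi^{**}(V(t))\,\psi^{**}(W(t))\qquad\text{for every }t>0,
\]
and we integrate with respect to $\mu$.
\end{proof}

We use the Lorentz spaces $L^{p,r}$ with $1<p<\infty$ and $1\le r\le\infty$, together with $L^{1,1}=L^1$ and $L^{\infty,\infty}=L^\infty$. Up to equivalence of norms, the associate space of $L^{q,\rho}$ is $L^{q',\rho'}$; see \cite[Chapter 4]{BS}.

\begin{corollary}\label{C:key}
Let $p<q$. The norm of $\mathscr T_\mu:L^{p,r}\to L^{q,\rho}$ is comparable, uniformly in $\mu$, to the best constant in
\begin{equation}\label{oneD}
\Lambda_\mu(\phi,\psi)\le C\|\phi\|_{p,r}\|\psi\|_{q',\rho'}.
\end{equation}
\end{corollary}

\begin{proof}
One direction is (b). For the other, use (a) and observe that
\[
\|f^*(u\,\cdot)\|_{p,r}\,\|g^*(u\,\cdot)\|_{q',\rho'}=u^{-1-\theta}\|f\|_{p,r}\|g\|_{q',\rho'}.
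\]
This is integrable on $(1,\infty)$ because $\theta>0$.
\end{proof}

\section{The fractional integration operator $\sI_\alpha$}\label{S:hls}

Fix $L^{p,r}$ and $L^{q,\rho}$ with $1\le p<q\le\infty$. Put $\bar r=r$ if $p>1$, and $\bar r=\infty$ if $p=1$. Put $\bar\rho=\rho$ if $q<\infty$, and $\bar\rho=1$ if $q=\infty$. Define $\sigma\in[1,\infty]$ by
\[
\frac1\sigma=\max\Big\{0,\frac1{\bar\rho}-\frac1{\bar r}\Big\}.
\]
With $\Phi(u)=u^{1/p}\phi^{**}(u)$ and $\Psi(u)=u^{1/q'}\psi^{**}(u)$, we have in all cases
\[
\|\phi\|_{p,r}\simeq\|\Phi\|_{L^{\bar r}(du/u)},\qquad\|\psi\|_{q',\rho'}\simeq\|\Psi\|_{L^{\bar\rho'}(du/u)},
\]
and
\begin{equation}\label{Lam}
\Lambda_\mu(\phi,\psi)=\int_0^\infty V(t)^{-1/p}W(t)^{1/q}\,\Phi(V(t))\Psi(W(t))\,d\mu(t).
\end{equation}
Since $\phi^{**}$ decreases and $u\phi^{**}(u)$ increases, $\Phi(u)\simeq\Phi(u')$ whenever $u\simeq u'$. The same is true of $\Psi$. We call a positive monotone sequence \emph{lacunary} if the ratios of consecutive terms stay away from $1$.

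\begin{lemma}\label{L:disc}
Let $(u_k)$ and $(v_k)$ be lacunary, and let $a_k\ge0$. Then
\[
\sum_ka_k\Phi(u_k)\Psi(v_k)\le C\|\phi\|_{p,r}\|\psi\|_{q',\rho'}\quad\text{for all }\phi,\psi
\]
if and only if $(a_k)\in\ell^\sigma$. Likewise, $\sum_ka_k\Phi(u_k)\le C\|\phi\|_{p,r}$ for all $\phi$ if and only if $(a_k)\in\ell^{\bar r'}$.
\end{lemma}

\begin{proof}
The intervals $(u_k,2u_k)$ have bounded overlap, so $\|(\Phi(u_k))\|_{\ell^{\bar r}}\le C\|\phi\|_{p,r}$. Conversely, given a finitely supported sequence $b_k\ge0$, there is $\phi$ with $\Phi(u_k)\ge b_k$ and $\|\phi\|_{p,r}\le C\|b\|_{\ell^{\bar r}}$. If $p=1$, take $\phi=\|b\|_\infty\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}$ with $\varepsilon$ small. If $p>1$, take $\phi=\sum_kb_ku_k^{-1/p}\mathbf 1_{(0,u_k)}$. Then
\[
\Phi(u)=\sum_kb_k\min\{(u/u_k)^{1/p},(u_k/u)^{1/p'}\},
\]
and the bound on the norm follows from Schur's test. The same two facts hold for $\Psi$, with exponent $\bar\rho'$. H\"older's inequality and its converse finish the proof.
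\end{proof}

In the next statement $a\prec b$ means that either $a<b$, or $a=b$ and $\sigma=\infty$.

\begin{theorem}\label{T:lor}
Let $\alpha>0$ and $1\le p<q\le\infty$.
\begin{itemize}
\item[(i)] $\sI^1_\alpha:L^{p,r}\to L^{q,\rho}$ if and only if $D_0\theta\prec\alpha$.
\item[(ii)] $\mathscr J_\alpha:L^{p,r}\to L^{q,\rho}$ if and only if one of the following holds:
\[
\kappa>0;\qquad\kappa=0,\ \beta_+=0,\ \alpha\prec D_*\theta;\qquad\kappa=0,\ \beta_+>0,\ \alpha\prec D_*\theta+\frac2{\sigma'}.
\]
\end{itemize}
The operator $\sI_\alpha$ maps $L^{p,r}$ to $L^{q,\rho}$ if and only if the conditions in {\rm(i)} and {\rm(ii)} both hold.
\end{theorem}

\begin{proof}
The last assertion follows from (i) and (ii) by positivity. By Corollary \ref{C:key} we must decide when \eqref{oneD} holds for $d\mu=t^{\alpha/2-1}dt$, restricted to $(0,1)$ or to $(1,\infty)$.

(i) Split $(0,1)$ dyadically. By \eqref{small} and \eqref{Lam},
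\[
\Lambda_\mu\simeq\sum_{k\ge0}2^{-k(\alpha-D_0\theta)/2}\,\Phi(2^{-kD_0/2})\Psi(2^{-kD_0/2}),
\]
and Lemma \ref{L:disc} applies.

(ii) By Corollary \ref{C:vol},
\[
\Lambda_\mu\simeq\int_1^\infty t^{(\alpha-D_*\theta)/2-1}e^{-\kappa t}\,\Phi(V(t))\Psi(W(t))\,dt.
\]
If $\kappa>0$, then \eqref{oneD} holds because $\Phi\le C\|\phi\|_{p,r}$ and $\Psi\le C\|\psi\|_{q',\rho'}$. If $\kappa<0$ it fails: take $\phi=\mathbf 1_{(0,V(k))}$ and $\psi=\mathbf 1_{(0,W(k))}$, keep only $k<t<k+1$, and let $k\to\infty$.

Suppose that $\kappa=0$ and $\beta_+>0$. Since $p<\infty$, also $\beta_->0$. The sequences $u_k=k^{D_*/2}e^{\beta_+k}$ and $v_k=k^{D_*/2}e^{\beta_-k}$ are thus lacunary. Splitting $(1,\infty)$ into unit intervals, we find
\[
\Lambda_\mu\simeq\sum_{k\ge1}k^{(\alpha-D_*\theta)/2-1}\Phi(u_k)\Psi(v_k).
\]
The coefficients belong to $\ell^\sigma$ exactly when $\alpha\prec D_*\theta+2/\sigma'$.

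Suppose that $\kappa=0$ and $\beta_+=\beta_-=0$. Then $D_*>0$, and a dyadic splitting gives
\[
\Lambda_\mu\simeq\sum_{k\ge0}2^{k(\alpha-D_*\theta)/2}\Phi(2^{kD_*/2})\Psi(2^{kD_*/2}).
\]
The lemma yields the condition $\alpha\prec D_*\theta$.

Finally, suppose that $\kappa=0$ and $\beta_+=0<\beta_-$, so that $q=\infty$ and $\sigma=\bar r'$. Now $\Psi(W(t))\le\|\psi\|_1$, with equality for all $t\ge1$ if $\psi$ is supported in $(0,W(1))$. Thus \eqref{oneD} is equivalent to
\[
\sum_{k\ge0}2^{k(\alpha-D_*\theta)/2}\Phi(2^{kD_*/2})\le C\|\phi\|_{p,r}.
\]
If $D_*=0$ the series diverges for every $\phi\neq0$, and $\alpha\prec0$ is false. If $D_*>0$ the second part of the lemma gives $\alpha\prec D_*\theta$.
\end{proof}

We can now prove the first main result.

\begin{theorem}[of Hardy-Littlewood-Sobolev type]\label{T:main}
Assume only \eqref{hyp}. Let $\alpha>0$ and $1\le p,q\le\infty$. Then $\sI_\alpha$ is bounded from $L^p$ to $L^q$ if and only if {\rm(L)} and {\rm(G)} hold.
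\end{theorem}

\begin{proof}
For $p<q$ apply Theorem \ref{T:lor} with $r=p$ and $\rho=q$. In this case $\sigma=\infty$ if and only if $p>1$ and $q<\infty$. If $\kappa=0$ and $\beta_+>0$, then $q<\infty$; if moreover $p=1$, then $\sigma=q$ and $2/\sigma'=2\theta$. The conditions in (i) and (ii) thus become (L) and (G).

If $p=q$ and $\kappa=\tr B/p>0$, boundedness follows from \eqref{basic}. It remains to exclude $q<p$, and $q=p$ with $\kappa\le0$. Fix $T>0$. Let $O$ be the union of the images of the open unit ball under $e^{tB}$, $0\le t\le T$. Let $O'=O\cup e^{TB}O$ and $f_R=\mathbf 1_{RO'}$. If $X\in O$ and $0<t\le T$, then $e^{tB}X$ lies in the open set $O'$, so $P_tf_R(RX)\to1$ as $R\to\infty$. By Fatou's lemma,
\[
\liminf_{R\to\infty}R^{-N/q}\|\sI_\alpha f_R\|_q\ge cT^{\alpha/2}|O|^{1/q},\qquad\text{while}\qquad\|f_R\|_p=R^{N/p}|O'|^{1/p},
\]
with $c$ independent of $T$. This rules out $q<p$. If $q=p$ and $\kappa\le0$, then $p=\infty$ or $\tr B\le0$. In both cases $|O'|^{1/p}\le2|O|^{1/p}$, and we let $T\to\infty$.
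\end{proof}

\begin{remark}\rm
Theorem \ref{T:lor} also sharpens the estimates of \cite{GT}. For $1<p<q<\infty$, whenever $\sI_\alpha$ maps $L^p$ to $L^q$, it maps $L^p$ to the smaller space $L^{q,p}$. The weak-type bound $L^1\to L^{q,\infty}$, $1<q<\infty$, corresponds to $\sigma=\infty$. If $\beta_+=\beta_-=0$ and $D_0>D_*$, as for the Kramers operator without friction, there is no $L^p\to L^q$ bound at all. In that case (i) and (ii) give $\sI_\alpha:L^p\to L^{q_0,p}+L^{q_\infty,p}$ for $1<p<D_*/\alpha$, where $1/q_0=1/p-\alpha/D_0$ and $1/q_\infty=1/p-\alpha/D_*$.
\end{remark}

\section{An inversion formula and the Sobolev inequality}\label{S:sob}

Since $\sI_{2s}$ may diverge, we need a truncated form of the inversion formula of \cite{GT}. Let $\nu$ be the probability measure on $[1,\infty)$ defined by
\[
d\nu(t)=\frac{\sin\pi s}\pi\,\frac{dt}{t(t-1)^s}\quad\text{if }s<1,\qquad\nu=\delta_1\quad\text{if }s=1,
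\]
and let $\sN_T=\int P_{Tt}\,d\nu(t)$. The measure $\nu$ is the first passage law of the stable subordinator \cite[Chapter III]{Be}, and the next lemma is an instance of Dynkin's formula. By \eqref{basic},
\begin{equation}\label{NT}
\|\sN_Tf\|_\infty\le V(T)^{-1/q}\|f\|_q,\qquad1\le q\le\infty.
\end{equation}

\begin{lemma}\label{L:inv}
Let $0<s\le1$, $T>0$ and $f\in\So$. Then $\sI_{2s}^Tf\in\So$, and
\begin{equation}\label{inv}
\sI^T_{2s}\As f=\As\sI_{2s}^Tf=f-\sN_Tf.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the continuity of $t\mapsto P_tf\in\So$. The case $s=1$ of \eqref{inv} is the fundamental theorem of calculus. Let $s<1$. Fix $X$ and put $u(t)=P_tf(X)$; both $u$ and $u'$ are bounded. Define
\begin{equation}\label{Ds}
\partial^su(t)=\frac s{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}\big(u(t)-u(t+\tau)\big)d\tau.
\end{equation}
By Fubini's theorem the first two members of \eqref{inv}, evaluated at $X$, both equal $\Gamma(s)^{-1}\int_0^Tt^{s-1}\partial^su(t)dt$. We must show that this is $u(0)-\int u(Tt)d\nu(t)$.

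Replacing $u$ by $e^{-\varepsilon t}u$ and using dominated convergence, we may assume that $u$ and $u'$ decay exponentially. An integration by parts then gives
\[
\partial^su(t)=-\frac1{\Gamma(1-s)}\int_t^\infty(\tau-t)^{-s}u'(\tau)d\tau .
\]
Consequently,
\begin{align*}
\frac1{\Gamma(s)}\int_0^Tt^{s-1}\partial^su(t)dt
&=-\frac{\sin\pi s}\pi\int_0^\infty u'(\tau)\int_0^{\min\{1,T/\tau\}}z^{s-1}(1-z)^{-s}dz\,d\tau\\
&=-\int_0^\infty u'(\tau)\,\nu\big((\tau/T,\infty)\big)d\tau=\int\big(u(0)-u(Tt)\big)d\nu(t).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[of Sobolev type]\label{T:sob}
Suppose that \eqref{stable} fails. Let $0<s\le1$ and $1\le p<q\le\infty$. Then \eqref{S} holds if and only if {\rm(L)} and {\rm(G)} hold with $\alpha=2s$.
\end{theorem}

\begin{proof}
Either $e^{tB}$ is unbounded for $t>0$, or $B$ is diagonalisable over $\mathbb C$ with imaginary spectrum. In both cases $V(T)\to\infty$ by Corollary \ref{C:vol}. Letting $T\to\infty$ in \eqref{inv}, and using \eqref{NT} with $q=1$, we obtain
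\[
|f|\le\sI_{2s}\big|\As f\big|.
\]
Sufficiency follows from Theorem \ref{T:main}.

For the converse we first exhibit many functions in $\As\So$. In the first case let $w$ be as in Corollary \ref{C:vol}(iii); in the second let $w\ne0$ be arbitrary. Let $\hat g\in C_0^\infty(\{\langle\xi,w\rangle\ne0\})$. By \eqref{fact}, for $t\ge1$ each Schwartz seminorm of $P_tg$ is at most
\[
C\big(\|e^{tB}\|+\|e^{-tB}\|+\|Q_t\|\big)^M\sup_{\xi\in\operatorname{supp}\hat g}e^{-\langle Q_t\xi,\xi\rangle}.
\]
By Corollary \ref{C:vol} this is at most $Ce^{Ct-ct^3}$ in the first case, and $Ct^Me^{-ct}$ in the second. Hence $\sI^T_{2s}g$ converges in $\So$, as $T\to\infty$, to a function $f$. By \eqref{inv} and \eqref{NT}, $\As f=g$.

Now assume \eqref{S}, and let $0\le h\in\So$. Choose $\chi\in C_0^\infty(\RN)$ and $\chi_1\in C_0^\infty(\R)$, both equal to $1$ near the origin, and define
\[
\hat g_j(\xi)=\chi(\xi/j)\big(1-\chi_1(j\langle\xi,w\rangle)\big)\hat h(\xi).
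\]
These multipliers are Fourier transforms of measures of uniformly bounded total variation, so $\|g_j\|_p\le C\|h\|_p$. Moreover $\hat g_j\to\hat h$ in $L^1$, so $g_j\to h$ uniformly. Let $f_j\in\So$ satisfy $\As f_j=g_j$. By \eqref{S}, $\|f_j\|_q\le C\|h\|_p$. If $K$ is a ball and $V(T)\ge|K|$, then \eqref{inv} and \eqref{NT} give
\[
\|\sI_{2s}^Tg_j\|_{L^q(K)}=\|f_j-\sN_Tf_j\|_{L^q(K)}\le2\|f_j\|_q\le C\|h\|_p.
\]
We let $j\to\infty$, then $T\to\infty$, and then $K\uparrow\RN$. This gives $\|\sI_{2s}h\|_q\le C\|h\|_p$, and Theorem \ref{T:main} concludes the proof.
\end{proof}

\section{The Sobolev inequality for stable drifts}\label{S:stable}

Throughout this section we assume \eqref{stable} and write $\beta=\beta_-=-\tr B>0$. Since $\beta_+=0$, Theorem \ref{T:main} shows that $\sI_\alpha$ is never bounded from $L^p$ to $L^q$ when $q<\infty$. The Sobolev inequality behaves differently.

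\begin{theorem}\label{T:stable}
Assume \eqref{stable}. Let $0<s\le1$ and $1\le p<q\le\infty$.
\begin{itemize}
\item[(a)] If $s=1$ or $D_*>0$, then \eqref{S} holds if and only if {\rm(L)} holds with $\alpha=2s$.
\item[(b)] If $s<1$ and $D_*=0$, then $\As f\notin L^p$ for every nonzero $f\in\So$, so that \eqref{S} is vacuous.
\end{itemize}
\end{theorem}

The idea is to integrate the semigroup forward in time at some frequencies and backward in time at the others. The inequality $\beta/q<\beta/p$ is what allows the two regions to overlap. We need two lemmas.

\begin{lemma}\label{L:nf}
After a linear change of variables, $X=(x,y)\in\R^n\times\R^m$ with $n=D_*$ and $m\ge1$, and $B=B_0\oplus B_1$. Here $B_0$ is skew-symmetric and the eigenvalues of $B_1$ have negative real parts. Moreover $Q_t\simeq tI_n\oplus I_m$ for $t\ge1$, and there is a symmetric matrix $S>0$ such that
\begin{equation}\label{inter}
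H_SP_t=R_tH_S,\qquad\text{where }R_t=U_te^{t\Delta_x}.
\end{equation}
\end{lemma}

\begin{proof}
Split $\RN$ into the spectral subspaces of $B$ corresponding to $\Re\lambda=0$ and $\Re\lambda<0$. By \eqref{stable} the imaginary Jordan blocks have size one. Thus the first subspace has dimension $D_*$, and the estimate for $Q_t$ follows from Proposition \ref{P:gram}.

On symmetric matrices consider $\mathscr L(A)=BA+AB^\star$. The semigroup $e^{t\mathscr L}A=e^{tB}Ae^{tB^\star}$ is bounded for $t\ge0$, so the kernel and the range of $\mathscr L$ are complementary. Write $Q=\bar Q-\mathscr L(S)$ with $\mathscr L(\bar Q)=0$. Then
\begin{equation}\label{lyap}
Q_t=t\bar Q+S-e^{tB}Se^{tB^\star}.
\end{equation}
Hence $\bar Q=\lim_{t\to\infty}Q_t/t=\bar Q_0\oplus0$, with $\bar Q_0>0$. A change of the variable $x$ makes $\bar Q_0=I_n$, and $\mathscr L(\bar Q)=0$ then says that $B_0$ is skew-symmetric.

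By \eqref{lyap} the $yy$ block of $S$ is the limit of that of $Q_t$, so it is positive definite. Adding a large multiple of $\bar Q$ to $S$ preserves \eqref{lyap} and makes $S>0$. Finally, \eqref{fact} and \eqref{lyap} give $H_SP_t=U_tH_{t\bar Q+S}$, which is \eqref{inter}.
\end{proof}

For $0<a<b$, we call \emph{$(a,b)$-cutoff} a smooth radial function $\psi$ on $\R^k$ such that $\psi(\zeta)=1$ for $|\zeta|^2\le a$ and $\psi(\zeta)=0$ for $|\zeta|^2\ge b$.

\begin{lemma}\label{L:cut}
Let $\psi$ be an $(a,b)$-cutoff. On every $L^r$, $1\le r\le\infty$, and for all $t\ge0$,
\[
\|e^{t\Delta}(1-\psi(D))\|\le C(1+t)^Me^{-at},\qquad\|e^{-t\Delta}\psi(D)\|\le C(1+t)^Me^{bt}.
\]
\end{lemma}

\begin{proof}
The first bound is obvious for $t\le1$. In all other cases the right-hand side bounds the $W^{k,2}(\R^k)$ norm of the symbol, and therefore the $L^1$ norm of the kernel.
\end{proof}

We write $\xi=(\zeta,\eta)$ for the variables dual to $(x,y)$. Given a cutoff $\psi$ on $\R^n$ we let $\Pi=\psi(D_x)$, with the convention that $\Pi=I$ if $n=0$. Since $e^{tB_0}$ is orthogonal, $\Pi$ and $e^{\tau\Delta_x}$ commute with $U_t$, and hence with $P_t$. The operator $R_t\Pi=U_te^{t\Delta_x}\Pi$ makes sense for every $t\in\R$, and $(R_t\Pi)R_\tau=R_{t+\tau}\Pi$ for $\tau\ge0$. If $\psi$ is an $(a,b)$-cutoff, Lemma \ref{L:cut} gives, for $t\ge0$,
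\begin{align}
\|R_t(1-\Pi)\|_{q\to q}&\le C(1+t)^Me^{-(a-\beta/q)t},\label{fw}\\
\|R_{-t}\Pi\|_{p\to p}&\le C(1+t)^Me^{-(\beta/p-b)t}.\label{bw}
\end{align}

\begin{proof}[Proof of Theorem \ref{T:stable}]
In Steps 1--3 we fix $\beta/q<a<b<\beta/p$, and we let $f\in\So$ be such that $g=\As f\in L^p$. We put $F=H_Sf$ and $G=H_Sg$. Since $S>0$, we have $\|G\|_p+\|G\|_q\le C\|g\|_p$.

\smallskip
\emph{Step 1: forward integration.} Apply $(1-\Pi)H_S$ to \eqref{inv}. By \eqref{inter},
\[
(1-\Pi)F=\frac1{\Gamma(s)}\int_0^Tt^{s-1}R_t(1-\Pi)G\,dt+\int R_{Tt}(1-\Pi)F\,d\nu(t).
\]
Using \eqref{fw} and letting $T\to\infty$, we obtain $\|(1-\Pi)F\|_q\le C\|g\|_p$.

\smallskip
\emph{Step 2: backward integration.} If $s=1$, then $\frac d{dt}R_t\Pi F=-R_t\Pi G$ for all $t\in\R$. Integrating over $(-\infty,0)$ and using \eqref{bw}, we find $\|\Pi F\|_p\le C\|g\|_p$.

If $s<1$ we claim that $\Pi F=0$. Take $h$ with $\hat h\in C_0^\infty(\{\eta\ne0\})$, and set
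\[
u(t)=\langle R_t\Pi F,h\rangle,\qquad v(t)=\langle R_t\Pi G,h\rangle,\qquad t\in\R.
\]
By \eqref{As} and \eqref{inter} we have $v=\partial^su$, in the notation \eqref{Ds}. The derivative $u'$ has the same form as $u$, with $H_S\sA f\in\So$ in place of $F$. By \eqref{bw}, the functions $u$, $u'$ and $v$ decay exponentially as $t\to-\infty$.

For $t\ge0$ the Fourier transform of $R_t\Pi F$ is $e^{\beta t}e^{-t|\zeta|^2}\psi(\zeta)\hat F(e^{-tB^\star}\xi)$. On the support of $\hat h$ we have $|e^{-tB^\star}\xi|\ge ce^{ct}$. Since $\hat F\in\So$, it follows that $|u(t)|\le Ce^{-t}$. The same bound holds for $u'$, and hence for $v=\partial^su$.

Thus $\hat u$ and $\hat v$ are real analytic on $\R$. On the other hand, \eqref{Ds} gives $|\hat v(\omega)|=|\omega|^s|\hat u(\omega)|$. If $\hat u$ were not identically zero, the orders of vanishing of $\hat v$ and $\hat u$ at $\omega=0$ would differ by $s$, which is not an integer. Therefore $u\equiv0$, and in particular $\langle\Pi F,h\rangle=0$. As $h$ is arbitrary, $\psi\hat F$ vanishes for $\eta\ne0$, and so everywhere. This proves the claim.

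When $n=0$ the claim says that $F=0$, that is, $f=0$. This proves (b).

\smallskip
\emph{Step 3: sufficiency in} (a). Assume (L). By Corollary \ref{C:vol}(ii) there is $c>0$ such that $\tilde Q_t\ge2ctI$ for $t\ge1$. By \eqref{fact}, $P_t=e^{ct\Delta}H_{\tilde Q_t-ctI}U_t$, and the middle factor is bounded from $L^p$ to $L^q$ uniformly in $t\ge1$. Let $\chi$ be an $(a_1,2a_1)$-cutoff on $\RN$, with $a_1$ large. Lemma \ref{L:cut} gives
\[
\|(1-\chi(D))P_t\|_{p\to q}\le Ct^Me^{(\beta/p-ca_1)t}\le Ce^{-t},\qquad t\ge1.
\]
Apply $1-\chi(D)$ to \eqref{inv} and let $T\to\infty$. By Theorem \ref{T:lor}(i),
\[
\|(1-\chi(D))f\|_q\le C\|\sI_{2s}^1g\|_q+C\|g\|_p\le C\|g\|_p.
\]
Furthermore $\chi(D)f=m_0(D)F$, where $m_0(\xi)=\chi(\xi)e^{\langle S\xi,\xi\rangle}$ belongs to $C_0^\infty$. Steps 1 and 2 now yield
\[
\|\chi(D)f\|_q\le C\|(1-\Pi)F\|_q+C\|\Pi F\|_p\le C\|g\|_p.
\]
This proves \eqref{S}.

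\smallskip
\emph{Step 4: necessity in} (a). We now choose $\Pi$ differently, so that $\sN_1(1-\Pi)$ is bounded on $L^p$. If $s=1$ we take $\Pi=0$, since $\sN_1=P_1$. If $s<1$, then $n\ge1$, and we take an $(a,2a)$-cutoff with $a$ large. With $\bar Q=I_n\oplus0$ we have $Q_t\ge ct\bar Q$ for $t\ge1$, so that
\[
P_t(1-\Pi)=U_tH_{Q_t-ct\bar Q}\,e^{ct\Delta_x}(1-\Pi).
\]
By Lemma \ref{L:cut} these operators are uniformly bounded on $L^p$ as soon as $ca>\beta/p$.

Assume \eqref{S}. Given $h\in\So$, let $f=\sI^1_{2s}(1-\Pi)h\in\So$. By \eqref{inv}, $\As f=(1-\sN_1)(1-\Pi)h$. Therefore
\begin{equation}\label{hi}
\|(1-\Pi)\sI_{2s}^1h\|_q\le C\|h\|_p.
\end{equation}
If $s=1$, Theorem \ref{T:lor}(i) gives (L).

Let $s<1$, and suppose that (L) fails, so that $D_0\theta\ge2s$. We can choose $q_1\in(p,q]$ such that (L) fails for the pair $(p,q_1)$, and such that $\theta_1=1/p-1/q_1$ satisfies $(D_0-1)\theta_1<2s$. Indeed, take $q_1=q$ if $D_0\theta=2s$, and otherwise take $\theta_1$ slightly larger than $2s/D_0$. The operator in \eqref{hi} is also bounded on $L^p$. By H\"older's inequality, \eqref{hi} then holds with $q_1$ in place of $q$.

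Next, $\Pi P_t=(e^{-\Delta_x}\Pi)H_{\bar Q+\tilde Q_t}U_t$. For $t\le1$ we have $\tilde Q_t\le CtI$, and \eqref{small} gives
\[
\det(\bar Q+\tilde Q_t)\ge\det\tilde Q_t\cdot\tr(\tilde Q_t^{-1}\bar Q)\ge ct^{D_0-1}.
\]
Hence $\|\Pi P_t\|_{p\to q_1}\le Ct^{-(D_0-1)\theta_1/2}$, which is integrable against $t^{s-1}dt$ on $(0,1)$. Thus $\Pi\sI^1_{2s}$ is bounded from $L^p$ to $L^{q_1}$, and so is $\sI_{2s}^1$. This contradicts Theorem \ref{T:lor}(i).
\end{proof}

\begin{remark}\rm
When $s<1$ and $D_*>0$, Step 2 shows that $\As f\in L^p$ forces $\hat f$ to vanish for $|\zeta|^2<\beta/p$. Step 4 shows that $\As f\in L^p$ for every $f\in\So$ whose Fourier transform vanishes for $|\zeta|$ below a sufficiently large constant. Part (a) is therefore never vacuous.
\end{remark}

\end{document}
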